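\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Loc}{\mathrm{Loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cluster categories of quivers with potential from Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complete Ginzburg dg algebra of every Jacobi-finite quiver with potential is the endomorphism algebra of a generator of the wrapped Fukaya category of a Weinstein $6$-manifold $X$, twisted by a class in $H^2(X;\K^\times)$. If the quiver has no loops, the simple modules are embedded Lagrangian spheres. The wrapped Fukaya category, the compact Fukaya category and the generator then form a Calabi--Yau triple, whose quotient is the cluster category of the quiver with potential. In every dimension $2n\geq 8$ we realize the Ginzburg dg algebra of an arbitrary graded quiver with a polynomial potential. This extends a theorem of Bae--Jeong--Kim on plumbings along trees.
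\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster categories give categorical models for cluster algebras. In the general form due to Amiot \cite{Ami} and Guo \cite{Guo}, a cluster category is attached to a quiver with potential $(Q,W)$. It is the quotient of the perfect derived category of the Ginzburg dg algebra by the finite dimensional modules. The potential is essential: for an ordinary quiver, the zero potential is Jacobi-finite only if the quiver is acyclic.

A Weinstein manifold $X$ provides a similar quotient $D^\pi\W(X)/D^\pi\F(X)$, of the wrapped by the compact Fukaya category. Bae, Jeong and Kim \cite{BJK} proved that, for the plumbing of copies of $T^*S^{d+1}$ along a tree with $d\geq2$, these two categories and the cocores form a $(d+1)$-Calabi--Yau triple. The quotient is then the cluster category of the tree. Karabas and Lee \cite{KL} realized the Ginzburg dg algebra of every graded quiver with \emph{zero} potential by a plumbing, and Jeong, Karabas and Lee \cite{JKL} determined the immersed compact Fukaya categories of non-positively graded plumbings. Nonzero potentials have been realized in special families, such as those from triangulated surfaces \cite{Smi,KSW} and from Milnor fibers \cite{Li,LU}. Asplund and Li \cite{AL} point out how few such examples are known.

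In this paper we realize arbitrary potentials. The main theorems are the following.

\begin{thm}\label{thm:A}
Let $Q$ be a finite quiver and $W$ a reduced Jacobi-finite potential, possibly with infinitely many terms. There are a Weinstein $6$-manifold $X$, a class $b\in H^2(X;\K^\times)$ and Lagrangian disks $L_i\subset X$, $i\in Q_0$, with the following properties.
\begin{enumerate}
\item $L=\bigoplus_i L_i$ split-generates $D^\pi\W_b(X)$, and its endomorphism algebra is quasi-isomorphic to the complete Ginzburg dg algebra $\widehat\Gamma(Q,W)$.
\item Suppose that $Q$ has no loops. Then $D^\pi\F_b(X)$ is split-generated by embedded Lagrangian spheres $S_i$ with $|L_i\cap S_j|=\delta_{ij}$, and $(D^\pi\W_b(X),D^\pi\F_b(X),L)$ is a $3$-Calabi--Yau triple. The quotient $D^\pi\W_b(X)/D^\pi\F_b(X)$ is the cluster category of $(Q,W)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Let $n=d+1\geq4$. Let $Q$ be a finite graded quiver and $W$ a finite linear combination of cycles of degree $3-n$. There are a Weinstein $2n$-manifold $X$, a class $b\in H^2(X;\K^\times)$ and Lagrangian disks $L_i\subset X$ with the following properties.
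\begin{enumerate}
\item $L=\bigoplus_i L_i$ split-generates $D^\pi\W_b(X)$, and its endomorphism algebra is quasi-isomorphic to $\Gamma_n(Q,W)$. If $W$ has rational coefficients, $b$ can be taken to be an ordinary background class in $H^2(X;\mathbb Z_2)$.
\item Suppose that $Q$ has no loops, that its arrows have degrees in $[2-n,0]$, and that the arrows generate a nilpotent ideal in $H^0\Gamma_n(Q,W)$. Then $D^\pi\F_b(X)$ is split-generated by embedded Lagrangian spheres dual to the $L_i$, and $(D^\pi\W_b(X),D^\pi\F_b(X),L)$ is a $(d+1)$-Calabi--Yau triple. The quotient is the $d$-cluster category of $(Q,W)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The twist in Theorem \ref{thm:A} cannot be omitted. If $b\in H^2(X;\mathbb Z_2)$, the endomorphism algebra of $L$ is defined over $\mathbb Z$, which leaves only countably many finite dimensional possibilities for its $H^0$. Over $\mathbb C$ there are uncountably many finite dimensional Jacobian algebras, already for the sphere with four punctures \cite{GLS}. The absence of loops is also necessary for the spheres to exist, since $H^1(S^3)=0$.
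\end{rmk}

We start from a connected sum $M$ of spheres along $Q$. A cycle in $Q$ is represented by a knot in $M$. Along the knot we attach a Legendrian whose effect in dimension six is to impose the relation
\[
\mu=1+c\lambda
\]
between the holonomies of the meridian and the longitude. To leading order, this adds $c$ times the cycle to the potential, so we can build $W$ order by order. Two parallel knots with opposite meridians leave the potential unchanged but invert $1+c\lambda$. We use such pairs to remove all non-nilpotent representations.

Several ingredients have precedents. The relation above is a noncommutative form of the pair of pants equation of Aganagic--Vafa \cite{AV}, which is the augmentation variety of the Harvey--Lawson Legendrian torus \cite{DG}. The use of Wilson loops to deform the theory on a Lagrangian appears in \cite{OV}. Our spheres adapt the conjugate Lagrangians of \cite{STWZ}. Multiplicative preprojective algebras were described by sheaves on surfaces in \cite{BK}, and Ginzburg dg algebras were described as pushouts in \cite{Kel}.

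\subsection{Notations and conventions}

The field $\K$ is algebraically closed of characteristic zero, and $\Bbbk=\K^{Q_0}$. Degrees are cohomological, commutators are graded, and paths are composed from right to left. Pushouts, fiber products and localizations of dg categories are derived. We view a dg category with finitely many objects as a dg algebra. Passing to opposite categories amounts to changing the sign of the symplectic form, and we suppress it.

As in \cite{BJK}, $D^\pi$ and $D_c$ denote perfect and proper modules, and $\F$ consists of closed embedded exact Lagrangians. A class $b\in H^2(X;\K^\times)$ weights the count of each holomorphic disk, just as a background class in $H^2(X;\mathbb Z_2)$ weights it by a sign (see, e.g., \cite{Lek}). We use the theorems of Ganatra--Pardon--Shende with these twisted coefficients, as explained in Section \ref{ss:GPS}.

\section{Ginzburg dg algebras}

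\subsection{Calabi--Yau triples}

The Ginzburg dg algebra $\Gamma_n(Q,W)$ is freely generated over $\Bbbk$ by the arrows $a$, opposite arrows $a^*$ of degree $2-n-|a|$, and loops $t_i$ of degree $1-n$. With the Koszul signs of \cite{Kel}, its differential is
\[
da=0,\qquad da^*=\partial_aW,\qquad d\sum_it_i=\sum_a[a,a^*].
\]
For $n=3$ the arrows have degree zero, and we use the completion $\widehat\Gamma(Q,W)$ with respect to path length. Write $\widehat A$ for the completed path algebra of $Q$ and $\m$ for its arrow ideal. Potentials are taken up to cyclic equivalence. A potential is \emph{reduced} if it lies in $\m^3$, and \emph{Jacobi-finite} if $H^0\widehat\Gamma(Q,W)$ is finite dimensional. We use the notion of Calabi--Yau triple from \cite[Section 5]{IY}.

\begin{thm}[\cite{Ami,Guo,IY,Kel,KY}]\label{thm:CY}
Let $\Gamma$ be either $\widehat\Gamma(Q,W)$, with $n=3$, or $\Gamma_n(Q,W)$. Assume that $\Gamma$ lies in non-positive degrees and that $H^0\Gamma$ is finite dimensional. Then $(D^\pi\Gamma,D_c\Gamma,\Gamma)$ is an $n$-Calabi--Yau triple, and $D_c\Gamma$ is generated by the simple $H^0\Gamma$-modules.
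\end{thm}

The quotient $D^\pi\Gamma/D_c\Gamma$ is, by definition, the cluster category of $(Q,W)$. We also need finite determinacy, which is known \cite{HZ}. We include the short proof.

\begin{lem}\label{lem:det}
Suppose that the closed Jacobian ideal of a reduced potential $W$ contains $\m^r$, with $r\geq2$. If $W'\equiv W \bmod \m^{2r+1}$, then $\widehat\Gamma(Q,W')\cong\widehat\Gamma(Q,W)$.
\end{lem}

\begin{proof}
Let $W'-W\in\m^s$ with $s>2r$. Up to cyclic equivalence, $W'-W=\sum_ah_a\partial_aW$ with $h_a\in\m^{s-r}$. The automorphism $\phi(a)=a+h_a$ satisfies $\phi(W)\equiv W'$ modulo $\m^{2(s-r)}\subset\m^{s+1}$. Replace $W'$ by $\phi^{-1}(W')$ and repeat. The composites converge, so $W'$ is right equivalent to $W$. Right equivalent potentials have isomorphic Ginzburg dg algebras \cite{KY}.
\end{proof}

\subsection{Completions}

Let $R$ be a dg algebra with a semifree model $T_\Bbbk(U)$, where $U$ is finite dimensional and lies in non-positive degrees. Suppose that $R$ has an augmentation to $\Bbbk$, and write $\m$ for its kernel on $H^0R$. We may choose $U$ in the augmentation ideal. Let $\widehat R$ be the completion with respect to word length. Then $H^0\widehat R$ is the $\m$-adic completion of $H^0R$.

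\begin{lem}\label{lem:comp}
\begin{enumerate}
\item A morphism inducing an isomorphism on $\Ext^*(\Bbbk,\Bbbk)$ induces a quasi-isomorphism of completions. In particular, $\widehat R$ is independent of the model and is unchanged by inverting elements of $1+\m$. Completion takes pushouts to completed pushouts.
\item If $\m$ is nilpotent, then $R\to\widehat R$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Up to shift, the dual of $\Ext^{>0}_R(\Bbbk,\Bbbk)$ is the cohomology of $U$ for the linear part of the differential. So the morphism is a quasi-isomorphism on each graded piece of the word length filtration. These pieces are finite dimensional, and we can pass to the limit. Modules over a localization form a full subcategory, so localizing does not change $\Ext^*(\Bbbk,\Bbbk)$. Pushouts are computed by adjoining finitely many generators, which commutes with completion.

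(2) The resolution $R\otimes_\Bbbk U\to R$ of $\Bbbk$ shows that $\widehat R\otimes^{\mathbf L}_R\Bbbk\simeq\Bbbk$. Thus the cone $C$ of $R\to\widehat R$ is bounded above and satisfies $C\otimes_R^{\mathbf L}\Bbbk=0$. A top nonzero cohomology group $H$ of $C$ would satisfy $H=H\m$. This is impossible when $\m$ is nilpotent.
\end{proof}

\subsection{A pushout}

Let $Q$ be ungraded. Let $B$ be generated by arrows $x_a$ and opposite arrows $y_a$ of degree zero, with each $1+x_ay_a$ inverted, and by loops $t_i$ of degree $-1$. We set $d\sum t_i=\Pi-1$, where $\Pi$ is the product, in some order, of all the factors $1+x_ay_a$ and $(1+y_ax_a)^{-1}$.

\begin{lem}\label{lem:push}
Let $p_0,p_1:\widehat B\to\widehat A$ be dg algebra maps with $p_0(x_a)=p_1(x_a)=a$, $p_0(y_a)=0$ and $p_1(y_a)=g_a\in\m^2$. Their completed pushout is $\widehat\Gamma(Q,W_g)$ for a reduced potential $W_g$, and $W_0=0$. Let $w$ be a potential homogeneous of length $\ell\geq3$. If $g'_a\equiv g_a+\partial_aw\bmod\m^\ell$ for all $a$, then $W_{g'}\equiv W_g+w\bmod\m^{\ell+1}$.
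\end{lem}

\begin{proof}
Multiplying $t_i$ by a unit, we may assume that $d\sum t_i=\log\Pi$. By the Baker--Campbell--Hausdorff formula, $\log\Pi$ is a sum of commutators. It equals $\sum[x_a,y_a]$ modulo $(y)^2$, where $(y)$ is the ideal generated by the $y_a$.

A homogeneous sum of commutators in $(y)^2$ has the form $\sum[x_a,\beta_a]+[\alpha_a,y_a]$ with $\alpha_a\in(y)$ and $\beta_a\in(y)^2$. By induction on word length, we obtain new generators $\tilde x_a,\tilde y_a$ such that
\[
\log\Pi=\sum_a[\tilde x_a,\tilde y_a],\qquad \tilde x_a-x_a\in(y),\qquad\tilde y_a-y_a\in(y)^2,
\]
and such that the differences have word length at least two. We fix these once and for all.

The elements $p_1(\tilde x_a)$ are free topological generators of $\widehat A$. Let $f_a$ be the series expressing $p_1(\tilde y_a)$ in them. Since $p_1(t_i)=0$ for degree reasons, $\sum[a,f_a]=0$. This says that each homogeneous part of $\sum af_a$ is invariant under rotation. In characteristic zero it follows that $f_a=\partial_aW_g$ for a unique reduced potential $W_g$.

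The map $p_0$ is resolved by adjoining to $\widehat B$ generators $\xi_a,\tau_i$ with $d\xi_a=\tilde y_a$ and $d\sum\tau_i=\sum[\tilde x_a,\xi_a]-\sum t_i$. Pushing out along $p_1$ gives $\widehat\Gamma(Q,W_g)$.

Finally, modulo $\m^\ell$, replacing $g$ by $g'$ leaves $p_1(\tilde x_a)$ unchanged and adds $\partial_aw$ to $p_1(\tilde y_a)$. Hence it adds $\partial_aw$ to $f_a$ modulo $\m^\ell$.
\end{proof}

\section{Weinstein manifolds from links}

Throughout this section $n\geq3$. When $n=3$, all arrows have degree zero.

\subsection{Fukaya categories and sheaves}\label{ss:GPS}

Let $M$ be a closed $n$-manifold and $\Lambda\subset S^*M$ a closed Legendrian submanifold, which we may assume subanalytic. Let $P\subset M$ be a finite set disjoint from the front of $\Lambda$, and let $N$ be a compact manifold with $\partial N=\Lambda$. Remove small balls around $P$ from $M$, take the convex completion of the cotangent bundle, and attach $T^*N$ along $\Lambda$. The result is a Weinstein manifold $X$.

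\begin{thm}[\cite{GPS1,GPS2}]\label{thm:GPS}
An identification of the category of microlocal sheaves on $\Lambda$ with $\Loc(\Lambda)$ determines a grading and a class $b$ on $X$ such that
\[
\mathrm{Mod}\,\W_b(X)\simeq\{\mathcal G\in\mathrm{Sh}_\Lambda(M)\mid\mathcal G_p=0\text{ for all }p\in P\}\times_{\Loc(\Lambda)}\Loc(N).
\]
Cotangent fibers away from the front corepresent stalks. Twisting the identification by a class in $H^1(\Lambda;\K^\times)$ changes $b$ by its Mayer--Vietoris image.
\end{thm}

This combines the pushout and stop removal formulas of \cite{GPS1} with \cite[Theorem 1.1]{GPS2} and its compatibility with microlocalization. The class $b$ is trivial on each of the two pieces, so general values of $b$ enter only in the pushout formula. That formula is deduced from pushforward functors, the wrapping exact triangle and generation. These use only that the weight of a disk is homotopy invariant and multiplicative under gluing, so the proof for weights in $\K^\times$ is the proof for signs.

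For graded quivers we also change the grading of $T^*M$ by a class in $H^1(M;\mathbb Z)$. This makes sheaves shift in degree across a dual hypersurface.

\subsection{Walls}

Take a copy of $S^n$ for each vertex of $Q$, and form a connected sum for each arrow $a$. We make this sum compatible with the orientations if $|a|$ is even and incompatible if $|a|$ is odd. Call the result $M$. The neck $Z_a\cong S^{n-1}$, cooriented from the source of $a$ to its target, is a \emph{wall}. The walls cut $M$ into \emph{regions} $M_i$, $i\in Q_0$.

Our convention for a cooriented hypersurface is that a sheaf microsupported on its Legendrian lift consists of local systems on the two sides and a map in the cooriented direction. The microlocalization is the cone of this map. Let $\Lambda_a$ be the lift of $Z_a$, and fill it by a ball $N_a$. We choose the grading so that the map $x_a$ across $Z_a$ has degree $|a|$.

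For a submanifold $Y\subset M$ transverse to the walls, consider such sheaves on $Y$, together with an identification of the cone of $x_a$ with a constant local system on each component of $Y\cap Z_a$. For $Y=M$, this is the fiber product in Theorem \ref{thm:GPS} for $\Lambda=\bigsqcup\Lambda_a$ and $P=\emptyset$.

\begin{lem}\label{lem:wall}
Suppose that $C_{-*}(\Omega Z)$ is the tensor algebra on a complex $U$, possibly with some elements $1+u$ inverted. Then maps $x:V\to V'$ of local systems on $Z$ with trivialized cone are modules over the free algebra on $x$ and maps $y_u:V'\to V$, $u\in U$, with the corresponding elements $1+y_ux$ inverted. The element $u$ acts by $y_ux$ on $V$ and by $(-1)^{|u||x|}xy_u$ on $V'$. This description is natural in $U$.
\end{lem}

\begin{proof}
An action on the arrow $x$ is a chain map $U\to\mathrm{End}(x)$. A trivialization of the cone is a lift of this map to the fiber of $\mathrm{End}(x)\to\mathrm{End}(\mathrm{Cone}\,x)$. That fiber is $\mathrm{Hom}(V',V)$, and it maps to $\mathrm{End}(x)$ by $y\mapsto(yx,\pm xy)$.
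\end{proof}

For each $Y$ used below, our objects are therefore the modules over a dg algebra $R(Y)$. It is a finite pushout of the algebras in Lemma \ref{lem:wall} and chain algebras of based loop spaces. Cutting $Y$ into pieces expresses $R(Y)$ as a pushout. Here we use that the pieces of each wall are glued in the pattern of a tree, so that the trivializations glue. For $n=3$, the algebra $R(Y)$ has a finite semifree model in non-positive degrees.

A path is \emph{positive} if it crosses walls only in the cooriented direction. Its \emph{length} is the number of crossings. Every positive path has a holonomy in $H^*R(Y)$.

\subsection{The Legendrian of a knot}

Let $K\subset M$ be a positive knot of length $k\geq1$ whose cycle in $Q$ has degree $3-n$. Then $K$ reverses orientation exactly when $n$ is even. So it has a tubular neighborhood
\[
\T=\{(\theta,z)\in\mathbb R\times\mathbb R^{n-1}\mid|z|\leq2\}\big/(\theta,z)\sim(\theta+1,-z),
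\]
in which the walls are at $0<\theta_1<\dots<\theta_k<1$. Choose $\theta_*$ slightly larger than $\theta_1$. Choose a function $\varrho:\mathbb R\to[-1,1]$ with $\varrho(\theta+1)=-\varrho(\theta)$, smooth away from the integers, such that:
\begin{itemize}
\item $\varrho=\frac12+3|\theta/2|^{2/3}$ near $0$;
\item $\varrho=\theta_*-\theta$ near $\theta_*$, and $\varrho$ has no other zero in $[0,1]$;
\item $|\varrho|=1$ near the walls and on $[\theta_2,\theta_k]$.
\end{itemize}
The \emph{tube} is the hypersurface $|z|=|\varrho(\theta)|$. We coorient it inwards for $0<\theta<\theta_*$ and outwards for $\theta_*<\theta<1$. It has a cone point at $\theta_*$ and a cuspidal edge, pointing towards the axis, at $\theta=0$.

The tube is the front of a smooth embedded Legendrian $\Lambda_K\cong S^1\times S^{n-2}$, parametrized by $z=\varrho(\theta)e$ with $|e|=1$. This Legendrian is disjoint from all $\Lambda_a$. Fill it by $N_K=D^2\times S^{n-2}$, and let $p_K$ be the point $(0,0)$.

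Let $C$ be the path algebra of the oriented cycle with $k$ arrows, and let $\lambda$ denote the cycle at any vertex. For $c\in\K$, put $C_c=C[(1+c\lambda)^{-1}]$ if $n=3$ and $C_c=C$ otherwise. Let $\mu$ be the holonomy of the meridian if $n=3$, and the generator of $H_{n-3}(\Omega S^{n-2})$ given by the meridian sphere otherwise.

\begin{prop}\label{prop:tube}
For $c\in\K^\times$, the identification along $\Lambda_K$ can be chosen so that sheaves on $\T$ vanishing at $p_K$, with an extension over $N_K$, are the $C_c$-modules. Restriction to the boundary is given by a map $R(\partial\T)\to C_c$. This map restricts on a longitude to the canonical map $C\to C_c$, and at the base point $\theta=0$ it satisfies
\begin{equation}\label{eq:rel}
\mu=1+c\lambda\quad(n=3),\qquad\mu=c\lambda\quad(n\geq4).
\end{equation}
If $c=\pm1$, the identification is defined over $\mathbb Z$.
\end{prop}

\begin{proof}
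Put $u=\mu-1$ if $n=3$ and $u=\mu$ otherwise.

\emph{Slices.} A sheaf on an $(n-1)$-disk, constructible with respect to the origin, is a triangle $I\to V\to\Phi$ of local systems on $S^{n-2}$ with $I$ constant. Here $I$ is the stalk at the origin and $\Phi$ is the microlocalization. By Lemma \ref{lem:wall}, this is a pair of maps $x:\Phi\to V$ and $y:V\to\Phi$ with $u=xy$ on $V$, where $1+xy$ is invertible if $n=3$. The stalk is the fiber of $y$. The sections of $V$ over the sphere are the fiber of $xy$. By the octahedral axiom, the costalk is a shift of the cone of $x$.

For $0<\theta<1$, the Legendrian $\Lambda_K$ is the trace of the geodesic flow applied to the conormal sphere of the origin. By \cite{GKS}, each slice of a sheaf corresponds to such a pair $(x,y)$, which is locally constant in $\theta$ away from the walls. The stalk inside the tube is the fiber of $y$ where the tube is cooriented outwards. It is a shift of the cone of $x$ where the tube is cooriented inwards.

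\emph{Walls.} The $r$-th wall gives a morphism of slices with constant cone, that is, a morphism which is invertible on $\Phi$. This is a map $a_r:V_{r-1}\to V_r$ with homotopies $x_r\simeq a_rx_{r-1}$ and $y_{r-1}\simeq y_ra_r$. The homotopies eliminate all of these maps except $x=x_0$ and $y=y_k$. So sheaves over $0<\theta<1$ are diagrams
\[
\Phi\xrightarrow{\,x\,}V_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}V_k\xrightarrow{\,y\,}\Phi,\qquad u=xy\,a_k\cdots a_1\text{ on }V_0,
\]
with $1+u$ invertible if $n=3$.

\emph{The cusp.} Vanishing at $p_K$ means that the stalk inside the tube is zero on both sides of $\theta=0$. Thus $x$ and $y$ are invertible. Near the cusp, a sheaf vanishing inside the tube is the same as a local system on the outside, which retracts to $S^{n-2}$. So closing up the solid torus adds an isomorphism $h:V_k\to V_0$ of local systems on the sphere. By our assumption on the degree of $K$, we may take $x$, $y$ and $h$ of degree zero.

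The object with $V_r=\K$, $x=y=h=1$ and $a_r=0$ has microlocal rank one and is defined over $\mathbb Z$. Use it to identify microlocal sheaves on $\Lambda_K$ with local systems. The monodromy of $\Phi$ along the circle factor is then $x^{-1}hy^{-1}$, up to a natural automorphism of the stalk functor on $\Loc(S^{n-2})$ which is trivial on the constant sheaf. Such an automorphism is a power of $\mu$ if $n=3$, and is the identity otherwise.

\emph{The handle.} Twist the identification by the rank one local system with monodromy $c$ along the circle factor. An extension over $N_K$ is a homotopy from the twisted monodromy to the identity. The choice of $h$ together with this homotopy is contractible, and it gives $ch=\mu^jxy$, where $j=0$ if $n\geq4$. What remains is a module over $C_c$, with generators $a_1,\dots,a_{k-1}$ and $c^{-1}xya_k$, and we have $u=c\lambda$. For $n=3$, we absorb $\mu^j$ into the choice of longitude.
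\end{proof}

Nonzero composable elements of $C_c$ have nonzero product. By Lemma \ref{lem:wall} and \eqref{eq:rel}, the generator $y$ of $R(\partial\T)$ at the $r$-th wall therefore maps to $\pm c$ times the path complementary to $a_r$. For $n=3$ it follows that \eqref{eq:rel} holds at every vertex of $C$. Since $C_c$ then lies in degree zero, the map $R(\partial\T)\to C_c$ is determined by the holonomies of the meridian and the longitude.

A \emph{decorated link} $\LL$ is a finite collection of disjoint solid tori $\T_K$ as above, with coefficients $c_K\in\K^\times$. For $n=3$ the embedding of $\T$ may have any framing and either orientation. Reversing the orientation replaces \eqref{eq:rel} by $\mu^{-1}=1+c\lambda$.

Let $X(\LL)$ be the Weinstein manifold given by all the $\Lambda_a$, $\Lambda_K$, $N_a$, $N_K$ and $p_K$. Let $E$ be the exterior of the solid tori, and let $L_i$ be the cotangent fiber at a point of $E\cap M_i$. By Theorem \ref{thm:GPS} and Proposition \ref{prop:tube}, $L=\bigoplus L_i$ split-generates $D^\pi\W_b(X(\LL))$, with endomorphism algebra
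\begin{equation}\label{eq:R}
R(\LL)=R(E)\sqcup_{\bigsqcup_KR(\partial\T_K)}\bigsqcup_KC_{c_K}.
\end{equation}

\subsection{Lagrangian spheres}

\begin{prop}\label{prop:spheres}
If $Q$ has no loops, then $X(\LL)$ contains embedded Lagrangian spheres $S_i$, $i\in Q_0$, such that $S_i$ meets $L_i$ transversely in one point and is disjoint from the other $L_j$.
\end{prop}

\begin{proof}
Fix $i$, and consider only the components $K$ with $p_K\in M_i$. Let $O$ be the interior of $M_i$, with the tube of each such $K$ and its inside removed over $\theta_k-1<\theta<\theta_1$. Let $O_K$ be the inside of the tube over $\theta_1<\theta<\theta_k$. We choose a function $g$ on the disjoint union of $O$ and the $O_K$, and take the closure of the graph of $dg$.

Along a smooth part of the boundary, with defining function $m>0$ in the interior, we require $g$ to be smooth in $\sqrt m$ and the tangential coordinates. We require $\partial g/\partial\sqrt m$ to be positive where the coorientation points into the domain and negative where it points out. At the singular loci we use the following models, all of which satisfy this requirement.
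\begin{enumerate}
\item Where the tube crosses the first or the last wall, choose coordinates $q_1,q_2$ increasing along the two coorientations. Then $O$ and $O_K$ are the two quadrants of $\{q_1q_2>0\}$. Put $g=\pm2\sqrt{q_1q_2}$, with the sign of $q_1$. In these two variables, the closure of the graph is the conormal bundle of a branch of the hyperbola $p_1p_2=1$ in the cotangent fiber. It is a smooth twisted band joining the quadrants.
\item At the cone point put $g=\pm\sqrt{(\theta-\theta_*)^2-|z|^2}$, with the sign of $\theta_*-\theta$. The closure of the graph is the conormal bundle of one sheet of a hyperboloid in the cotangent fiber.
\item At the cusp put $\rho=|z|-\frac12$ and $g=-s$, where $s$ is the middle root of $s^3-\rho s=\theta$. Then $dg=(d\theta+s\,d\rho)/(\rho-3s^2)$.
\end{enumerate}
The domains $O$ and $O_K$ overlap only where $K$ returns to $M_i$. Since there are no loops, this happens over closed subintervals of $[\theta_2,\theta_k)$, away from the models. There we take $g$ independent of $\theta$ on $O_K$, and $\partial_\theta g>0$ on $O$. The two graphs are then disjoint. The boundary requirement is convex, so a partition of unity extends these local choices to a function $g$.

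We obtain a properly embedded Lagrangian with primitive $g$, lying over the complement of $P$. Its closure in the fiberwise compactification is smooth and transverse to infinity. The boundary consists of the $\Lambda_a$ adjacent to $M_i$ and the $\Lambda_K$ under consideration. Near infinity, the Lagrangian is the graph of an exact one-form over the cone on this boundary. Cutting off the primitive makes it conical and keeps it embedded. Adding the corresponding $N_a$ and $N_K$ gives a closed embedded Lagrangian $S_i$, with the stated intersections.

It remains to identify $S_i$. Without the link, it would be $M_i$ with its boundary spheres capped off, which is $S^n$. Each $K$ replaces a ball $D^{n-1}\times[\theta_k-1,\theta_1]$ by a rotationally symmetric piece. The orbit space of this piece consists of two disks, from $O$ and $O_K$, joined by the two bands of model (1). It is an annulus. One boundary circle is the profile of $\Lambda_K$. The other consists of the two walls, the outer side and the axis. So the piece is the ball with a rotationally symmetric $D^2\times S^{n-2}$ removed, and $N_K$ fills it back in. Hence $S_i\cong S^n$.
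\end{proof}

\section{Computation in dimension six}

In this section $n=3$, and we prove Theorem \ref{thm:A}.

The algebra $H^0R(\LL)$ is finitely generated, and it is spanned by the holonomies of positive paths in $E$. Indeed, by Lemma \ref{lem:wall} the only other generators are the $y$ attached to punctures of walls, and these are multiples of holonomies by Proposition \ref{prop:tube}.

Let $\m$ be the span of the holonomies of paths of positive length. The regions $M_i$ are simply connected, so $\pi_1(E\cap M_i)$ is generated by meridians. By \eqref{eq:rel}, every loop in a region has trivial holonomy modulo $\m$. Hence $H^0R(\LL)/\m$ is a quotient of $\Bbbk$. If all components have length at least two, setting all $x$ and $y$ to zero defines an augmentation, and the quotient is $\Bbbk$.

\subsection{Approximating the potential}

\begin{prop}\label{prop:approx}
For every reduced potential $W$ and every $s$, there is a decorated link $\LL$, with components of length at least three, such that $\widehat R(\LL)\simeq\widehat\Gamma(Q,W')$ and $W'\equiv W\bmod\m^s$.
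\end{prop}

\begin{proof}
Cut each copy of $S^3$ along an equator passing through all its necks. This gives a Heegaard splitting $M=Y_0\cup_\Sigma Y_1$, in which each wall meets each handlebody in a disk. By Lemma \ref{lem:wall}, $R(\Sigma)$ is the algebra $B$ of Lemma \ref{lem:push}, and $R(Y_0)=\K Q$ with $x_a\mapsto a$ and $y_a\mapsto0$.

We use positively oriented solid tori in $Y_1$, with cores of length at least three. Let $R_1$ be defined by \eqref{eq:R} with $E\cap Y_1$ in place of $E$. Then $R(\LL)=\K Q\sqcup_BR_1$.

\emph{Step 1: $\widehat R_1\simeq\widehat A$, with $x_a\mapsto a$.} The groups $\Ext^*_{R_1}(\Bbbk,\Bbbk)$ are computed by the Mayer--Vietoris sequence of the pushout. The contribution of $C_c$ lies in degrees zero and one. Its restriction to $R(\partial\T)$ depends only on the map $R(\partial\T)\to C_c$ modulo the square of the augmentation ideal. Each $y$ maps to a multiple of a path of length at least two, so this restriction is independent of $c$.

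For $c=0$ we recover the solid torus with no tube, and the pushout is $R(Y_1)=\K Q$. Thus $\Ext^{\geq2}_{R_1}(\Bbbk,\Bbbk)=0$ and $\dim\m/\m^2=|Q_1|$. Every positive path has the holonomy of a product of the $x_a$ and loops in regions. So the $x_a$ span $\m/\m^2$, and Lemma \ref{lem:comp} applies to $\K Q\to R_1$.

Let $g_a\in\widehat A$ be the image of $y_a\in B$. Then $1+g_aa$ is the holonomy of the circle $Z_a\cap\Sigma$, pushed to the source side. For the empty link, $g=0$.

\emph{Step 2: adding a component.} Add a knot $K$ with coefficient $c$, representing a cycle $w$ of length $\ell\geq3$. We claim that
\begin{equation}\label{eq:lead}
g'_a\equiv g_a+c\,\partial_aw\bmod\m^\ell.
\end{equation}
The old and the new link give two holonomy representations, with values in $\widehat A$, of the positive paths in the new exterior. Both send $x_a$ to $a$.

Suppose that they agree modulo $\m^j$ on all loops in regions, as they do for $j=1$. Then they agree modulo $\m^{j+k}$ on positive paths of length $k$. By \eqref{eq:rel}, they agree modulo $\m^{j+1}$ on the meridians of the old components. Both are trivial modulo $\m^\ell$ on the meridians of $K$. Since meridians generate, induction shows that they agree modulo $\m^\ell$ on all loops in regions, and modulo $\m^{\ell+1}$ on the old meridians.

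The circle $Z_a\cap\Sigma$ is a product of meridians, one for each point where the link crosses the disk $Z_a\cap Y_1$. All these crossings have the same sign. Modulo $\m^{\ell+1}$, each crossing of $K$ contributes $1$ plus $c$ times the corresponding rotation of $w$. Hence $g'_aa\equiv g_aa+c(\partial_aw)a\bmod\m^{\ell+1}$, which proves \eqref{eq:lead}.

\emph{Step 3.} By \eqref{eq:lead}, we always have $g_a\in\m^2$. Lemmas \ref{lem:comp} and \ref{lem:push} give $\widehat R(\LL)\simeq\widehat\Gamma(Q,W_g)$, and show that adding $K$ changes $W_g$ by $cw$ modulo $\m^{\ell+1}$. Every cycle of $Q$ is represented by a positive knot in $Y_1$ disjoint from a given link. So we can correct the terms of $W_g$ of lengths $3,4,\dots,s-1$ in turn, using finitely many components.
\end{proof}

\subsection{Localization}

\begin{lem}\label{lem:pair}
Let $K\subset E$ be a positive knot of positive length, with holonomy $\lambda$, and let $c\in\K^\times$. Add to $\LL$ two parallel copies $K^\pm$ of $K$, with coefficient $c$, the parallel framing and opposite orientations of $\T$. The resulting algebra is $R(\LL)[(1+c\lambda)^{-1}]$. Moreover, $1+c\lambda$ is the holonomy of a loop in a region of the new exterior.
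\end{lem}

\begin{proof}
In a neighborhood of $K$, the exterior of $K^\pm$ is a pair of pants times a circle. Compatibly with the walls, it retracts to the union of $\partial\T_{K^+}$ and $\partial\T_{K^-}$ along a common longitude. So the algebra of this neighborhood is $C_c\sqcup_CC_c=C_c$.

The two meridians have holonomies $1+c\lambda$ and $(1+c\lambda)^{-1}$, so the meridian of the whole neighborhood has holonomy $1$. Thus the map from the algebra of its boundary to $C_c$ is the map for a solid torus with no tube, followed by $C\to C_c$. The new algebra is therefore $R(\LL)\sqcup_CC_c$. The meridian of $K^+$ is the required loop.
\end{proof}

\begin{lem}\label{lem:inv}
Let $m\in e_i\m e_i$. Then $\LL$ can be enlarged so that the new algebra is obtained from $R(\LL)$ by successively inverting finitely many elements of $1+\m$, and so that $1+m$ becomes invertible.
\end{lem}

\begin{proof}
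Write $m=\sum_jc_jw_j$, where the $w_j$ are holonomies of positive loops of positive length based in $M_i$. Suppose inductively that $v=e_i+\sum_{j<l}c_jw_j$ is the holonomy of a loop in the region $M_i$. Then $w_lv^{-1}$ is the holonomy of a positive loop, which we perturb to a knot. By Lemma \ref{lem:pair}, we can invert $e_i+c_lw_lv^{-1}$ and make it the holonomy of a loop in $M_i$. Multiplying by $v$ gives a loop in $M_i$ with holonomy $v+c_lw_l$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:det} and Proposition \ref{prop:approx}, there is a link $\LL$ with $\widehat R(\LL)\simeq\widehat\Gamma(Q,W)$. Put $H=H^0R(\LL)$. The $\m$-adic completion of $H$ is the finite dimensional Jacobian algebra $J$. So for large $r$, the ideal $I=\m^r$ satisfies $H/I=J$ and $I=\m I$.

An ideal of finite codimension in a finitely generated algebra is finitely generated as a left ideal. Choose generators $v_1,\dots,v_s$ of $I$ with $v_j\in e_{i_j}I$. Then
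\[
v_j=\sum_{l=1}^sm_{jl}v_l,\qquad m_{jl}\in e_{i_j}\m e_{i_l}.
\]
Use Lemma \ref{lem:inv} to invert $1-m_{ss}$. Solving for $v_s$ and substituting gives a system of the same form for $v_1,\dots,v_{s-1}$, over the new algebra. After $s$ steps we have a link $\LL'$ for which all the $v_j$ vanish in $H^0R(\LL')$.

Thus $H^0R(\LL')$ is a localization of $J$ at elements which are already invertible, and it equals $J$. By Lemma \ref{lem:comp},
\[
R(\LL')\simeq\widehat R(\LL')\simeq\widehat R(\LL)\simeq\widehat\Gamma(Q,W).
\]
This proves (1), with $X=X(\LL')$.

For (2), the spheres of Proposition \ref{prop:spheres} are exact and gradable, and $b$ restricts trivially to them. The module defined by $S_i$ has one dimensional cohomology, supported at the vertex $i$. So, up to shift, it is the simple module at $i$. These are all the simple $J$-modules, and they generate $D_c\widehat\Gamma(Q,W)$. Since every compact Lagrangian defines a proper module, the equivalence in (1) identifies $D^\pi\F_b(X)$ with $D_c\widehat\Gamma(Q,W)$. Now apply Theorem \ref{thm:CY}.
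\end{proof}

\section{Computation in higher dimensions}

For $n\geq4$ no approximation is needed, because the regions of the link exterior are simply connected.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a link with one component $K$ for each term of $W$, and let $w_K$ be the corresponding cycle. We compute \eqref{eq:R} using Quillen models. Let $p$ range over the points where the link crosses a wall, and $s$ over the arcs into which these points cut the link.

The wall $Z_a\cap E$ is a sphere with holes. Its model has a generator $\mu_p$ of degree $3-n$ for each hole and a generator $u_a$ of degree $2-n$, with $du_a=\sum_p\mu_p$. The cylinder $S^{n-2}\times[0,1]$ around an arc $s$ from $p$ to $p'$ contributes a generator $v_s$ of degree $2-n$, with $dv_s=\pm\mu_p\pm\mu_{p'}$.

The region $E_i=E\cap M_i$ is the complement in $S^n$ of a thickened graph $G$, and it is simply connected. By excision, $H_*(E_i,\partial E_i)=H_*(S^n,G)$. So, up to homotopy, $E_i$ is obtained from $\partial E_i$ by coning off a copy of $G$ and attaching a single $n$-cell. Its model is obtained from those of its walls and cylinders by adjoining one generator $\tau_i$, with
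\[
d\tau_i=\sum\pm u_a+\sum\pm v_s+q_i.
\]
Here $q_i$ is a decomposable Lie element of degree $2-n$. It vanishes for $n\geq5$, and is a combination of brackets of meridians for $n=4$.

By Lemma \ref{lem:wall}, $R(E)$ is free on generators $x_a,y_p,\xi_a,v_s,\tau_i$, where $\xi_a$ corresponds to $u_a$ and $d\xi_a=\sum_py_p$. The generator $u_a$ becomes $\xi_ax_a$ on the source side and $(-1)^{|u_a||a|}x_a\xi_a$ on the target side. The two boundary orientations differ by $-(-1)^{|a|}$, by our choice of $M$. So the two terms add up to $\pm[x_a,\xi_a]$, and we absorb the sign into $\xi_a$ and the $y_p$.

Similarly, $R(\partial\T_K)$ is obtained from $C$ by freely adjoining the $y_p$ and $v_s$ along $K$. Hence the pushout \eqref{eq:R} replaces these generators by their images in $C$. Therefore $R(\LL)$ is free on $x_a,\xi_a,\tau_i$, with
\[
d\xi_a=f_a,\qquad d\sum_i\tau_i=\sum_a[x_a,\xi_a]+g,\qquad f_a,g\in\K Q.
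\]

The image of $v_s$ is a polynomial in $\lambda$ of degree $2-n$, while $|\lambda|=3-n$. It vanishes for $n\geq5$, and is a multiple of $\lambda^2=\frac12[\lambda,\lambda]$ for $n=4$. Together with the description of $q_i$, this shows that $g$ is a sum of commutators. So $g=\sum[x_a,h_a]$ with $h_a\in\K Q$, and replacing $\xi_a$ by $\xi_a+h_a$ removes $g$.

The image of $y_p$ is $\pm c_K$ times the path complementary to $p$. The identity $d^2\tau_i=0$ in $R(E)$ shows that $\sum_p(-1)^{|x_p|}[x_p,y_p]$ is a boundary in each $R(\partial\T_K)$, where $x_p$ is the arrow at $p$. So this sum vanishes in $C$. This determines the relative signs along $K$: the images of the $y_p$ are the cyclic derivatives of $\pm c_K\lambda$. Thus $f_a=\partial_a\sum_K\pm c_Kw_K$. Choosing each $c_K$ with the appropriate sign gives $R(\LL)\simeq\Gamma_n(Q,W)$.

If $W$ is rational, rescaling the $a^*$ and $t_i$ makes it integral. Repeating components, we may then take all $c_K=\pm1$, so that $b\in H^2(X;\mathbb Z_2)$. This proves (1).

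Under the hypotheses of (2), $\Gamma_n(Q,W)$ lies in non-positive degrees, its $H^0$ is finite dimensional, and the simple modules are those at the vertices. We conclude from Proposition \ref{prop:spheres} and Theorem \ref{thm:CY}, as in the proof of Theorem \ref{thm:A}.
\end{proof}

We end with two remarks on the scope of these results.

\begin{rmk}
By Van den Bergh \cite{VdB}, every complete exact $3$-Calabi--Yau dg algebra in non-positive degrees, augmented over $\Bbbk$, is quasi-isomorphic to some $\widehat\Gamma(Q,W)$. So Theorem \ref{thm:A}(1) realizes all such algebras with finite dimensional $H^0$. For $n\geq4$, his structure theorem also allows potentials involving the arrows $a^*$. Theorem \ref{thm:B} does not cover these, and we leave their realization open.
\end{rmk}

\begin{rmk}
We do not know whether $b$ can be taken in $H^2(X;\mathbb Z_2)$ in Theorem \ref{thm:A} when $W$ has rational coefficients. The correction terms in Proposition \ref{prop:approx} and the coefficients $m_{jl}$ in the proof of Theorem \ref{thm:A} may have denominators.
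\end{rmk}

\end{document}
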